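\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\hfill$\blacksquare$\par\bigskip}

\begin{document}

\title{Equilibria of nonatomic games\\ with arbitrary actions and neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerreia-Vioglio, Maccheroni, and Schmeidler proved that a nonatomic game on a finitely additive players' space has an $\eps$-estimated equilibrium, provided there are finitely many actions, finitely many neighborhoods, and equicontinuous feedback. We remove all three assumptions. The actions form an arbitrary set, and each player may observe a subpopulation of his own. Two numbers matter for each player: how small this subpopulation is, and how finely he must know its behavior. If both are bounded in probability, a pure-strategy $\eps$-estimated equilibrium exists. For each of the two numbers, no weaker bound suffices. We also characterize the families of neighborhoods that guarantee existence. For a countable population, they are exactly those whose measures are bounded away from zero. Finally, although finite additivity can destroy exact equilibria, we show that with finitely many actions they exist for a residual set of payoff perturbations.
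\end{abstract}

\section{Introduction}

\subparagraph{The framework of Cerreia-Vioglio, Maccheroni, and Schmeidler.}

In the nonatomic games of Schmeidler \cite{Sch}, each player is negligible and reacts to the distribution of the others' actions. Cerreia-Vioglio, Maccheroni, and Schmeidler \cite{CMS}, henceforth CMS, free this model from measurability restrictions by weighing coalitions with a finitely additive probability $\lambda$ on the power set of the players. In their $\eps$-estimated equilibrium, a player optimizes against a belief, and this belief passes, up to $\eps$, a test against the behavior of the subpopulation he observes. Different tests give self-confirming, peer-confirming, and Berk--Nash equilibria. Theorem 1 of CMS yields existence for all $\eps>0$ when the actions are finitely many, the observed subpopulations are finitely many, and the tests are equicontinuous.

\subparagraph{Motivations.}

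That theorem leaves three questions.

\begin{enumerate}
\item[(i)] On a social network, different players have different peers. Does existence survive when there are infinitely many neighborhoods?

\item[(ii)] Actions such as locations or prices are not finite in number, and players differ in which features of a distribution they monitor and how closely. How much uniformity across players does existence require?

\item[(iii)] Exact equilibria may fail to exist when $\lambda$ is not countably additive. Is this failure typical?
\end{enumerate}

\subparagraph{Contributions.}

We allow any set of actions and any family of neighborhoods of positive measure. The \emph{narrowness} of a player is the reciprocal of the measure of his neighborhood. His \emph{resolution} is the least $k$ such that knowing $k$ frequencies up to $1/k$ lets him pass his test. Theorem \ref{thm:main} states that an $\eps$-estimated equilibrium exists if both are tight, that is, bounded in probability. Under the assumptions of CMS both are bounded, so their theorem is a special case.

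Tightness is optimal. By Theorem \ref{thm:opt}, an upper bound on narrowness, or on resolution, guarantees existence if and only if the bound is tight. Theorem \ref{thm:cover} instead fixes the family of neighborhoods and gives a necessary and sufficient condition on it. In particular, the theorem of CMS becomes false if its finite cover is replaced by a countable partition. For two actions and a natural density, we compute what can be guaranteed on a completely unrestricted network: beliefs with error $1/4$, and no less (Proposition \ref{pro:quarter}). Theorem \ref{thm:generic} answers question (iii) in the negative for finite action sets.

The method differs from that of CMS, who apply a Lyapunov theorem to the finitely many subpopulations and then use a fixed point theorem for convex-valued correspondences. With infinitely many subpopulations that convexity is not available. We show instead that the players' observations range over a set which is totally bounded in mean. One small perturbation then makes near-ties rare against all profiles at once. The \emph{pure} best reply becomes a continuous map with relatively compact range, so it has a fixed point, and nothing needs to be purified.

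\subparagraph{Related literature.}

We follow the order of the three questions.

\begin{itemize}
\item[(i)] Peer-confirming equilibrium is due to Lipnowski and Sadler \cite{LS}. Individual neighborhoods in a continuum appear in the graphon games of Parise and Ozdaglar \cite{PO}. Otsuka \cite{O1} proves existence for these games under countable additivity, joint measurability of the network, convexity of the action sets, and quasiconcavity of payoffs. Without convexity, exact pure equilibria are obtained from richness conditions on a countably additive players' space; see Keisler and Sun \cite{KS} and, for payoffs that depend on the joint distribution of names and actions, Otsuka \cite{O2}. Our conclusions are approximate or generic, but use none of these assumptions.

\item[(ii)] Khan, Qiao, Rath, and Sun \cite{KQRS} show that countable additivity is necessary for all games to have Nash equilibria. As CMS report, they also obtained $\eps$-Nash equilibria in which a set of players of measure $\eps$ is left unconstrained. Tightness conditions on the distribution of payoffs come from this literature; see also Stinchcombe \cite{Sti} and Khan, Pedersen, and Stinchcombe \cite{KPS}. The main existence theorem of \cite{KPS} concerns finitely additive mixed strategies, whereas our strategies are pure. Our definition of resolution is a quantitative relative of the security conditions of Reny \cite{Ren}.

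\item[(iii)] Removing ties by perturbing payoffs goes back to Harsanyi \cite{Har}. Carmona and Podczeck \cite{CP} prove generic existence of pure equilibria in large finite anonymous games. That nonatomicity can replace convexity in building continuous maps into $L^1$ is the idea behind the selection theorems of Antosiewicz and Cellina \cite{AC} and Fryszkowski \cite{Fry}. We borrow these ideas but do not invoke these results.
\end{itemize}

\subparagraph{Roadmap.}

Section \ref{sec:spaces} introduces tightness. Section \ref{sec:games} contains the model, the main results, and their consequences for the three equilibrium notions. Appendix \ref{app:key} proves the fixed point result on which the existence theorems rest, and Appendix \ref{app:proofs} contains the other proofs.

\section{Players' spaces and tightness}\label{sec:spaces}

A \emph{probability} on a set is a finitely additive probability on its power set. A \emph{players' space} is a set $T$ with a probability $\lambda$. We call $\lambda$ \emph{strongly continuous} if, for every $\eta>0$, finitely many sets of measure less than $\eta$ cover $T$. Examples are the \emph{natural densities}, the probabilities on $\N=\{1,2,\dots\}$ that extend asymptotic density.

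If $\lambda$ is strongly continuous, then for all $F\subseteq T$ and $\alpha\in[0,1]$ some $E\subseteq F$ has $\lambda(E)=\alpha\lambda(F)$ \cite[Theorem 5.1.6]{RR}. We call this property \emph{divisibility}. A nonnegative additive set function bounded above by a multiple of $\lambda$ inherits strong continuity, and hence divisibility.

Given a probability $\mu$ on $T$, a function $w:T\to[0,\infty]$ is \emph{$\mu$-tight} if
\[
\lim_{n\to\infty}\mu(\{w>n\})=0.
\]
When $\mu=\lambda$ we just say \emph{tight}. Bounded functions are $\mu$-tight. If $\mu$ is countably additive, so are all finite-valued functions. Under a natural density, the largest power of $2$ dividing $t$ is a tight unbounded function of $t$, while $w(t)=t$ is not tight.

We write $\B(S)$ for the Banach space of bounded real functions on a set $S$, with the supremum norm. A subset of $\B(S)$ is \emph{residual} if it contains a countable intersection of dense open sets. Residual sets are dense by Baire's theorem. On Euclidean spaces, $|\cdot|$ denotes the maximum norm.

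\section{Games with arbitrary neighborhoods and their equilibria}\label{sec:games}

A \emph{game with estimation feedback}, or simply a \emph{game}, is a list $G=((T,\lambda),A,u,(\Pi,\pi),f)$ with the following components.

\begin{itemize}
\item $A$ is a nonempty set of actions. The set $\Delta$ of probabilities on $A$ carries the weakest topology making $x\mapsto x(C)$ continuous for all $C\subseteq A$. It is compact by Tychonoff's theorem, and it is the usual simplex when $A$ is finite. When $A=\{0,1\}$, we identify $x\in\Delta$ with $x(\{1\})\in[0,1]$.

\item $u_t:A\times\Delta\to\R$ is the utility of player $t$. A pair $(a,\gamma)\in A\times\Delta$ is \emph{rational} for $t$ if $u_t(a,\gamma)\ge u_t(b,\gamma)$ for all $b\in A$.

\item $\Pi=\{T_j\}_{j\in J}$ is a cover of $T$, of any cardinality, by sets of positive measure. Player $t$ observes $T_{\pi(t)}$, where $\pi:T\to J$. As in CMS, he need not belong to it. We put $\lambda^j(E)=\lambda(E\cap T_j)/\lambda(T_j)$ and, for $\sigma\in A^T$, $\lambda^j_\sigma=\lambda^j\circ\sigma^{-1}\in\Delta$.

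\item $f_t:A\times\Delta\times\Delta\to[0,\infty)$ is the feedback function of $t$. The number $f_t(a,\gamma,x)$ is the discrepancy he perceives when he plays $a$, believes $\gamma$, and faces $x$.
\end{itemize}

The equilibrium notion is that of CMS.

\begin{definition}
Let $\eps\ge0$. A profile $\sigma\in A^T$ is an \emph{$\eps$-estimated equilibrium} if, for some $\beta\in\Delta^T$, the players $t$ for whom
\begin{equation}\label{eq:equ}
(\sigma(t),\beta(t))\text{ is rational for }t\quad\text{and}\quad f_t\big(\sigma(t),\beta(t),\lambda_\sigma^{\pi(t)}\big)\le\eps
\end{equation}
form a set of measure one.
\end{definition}

Our hypotheses concern two numbers attached to each player.

\begin{definition}
The \emph{narrowness} of $t$ is $r(t)=1/\lambda(T_{\pi(t)})$. His \emph{resolution} $k_\eps(t)$ is the least $k\in\N$ for which there are $C_1,\dots,C_k\subseteq A$, not necessarily distinct, with the following property: for each $x\in\Delta$ some rational pair $(a,\gamma)$ of $t$ satisfies
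\begin{equation}\label{eq:res}
\max_{l\le k}|y(C_l)-x(C_l)|\le\frac1k\implies f_t(a,\gamma,y)\le\eps\qquad\forall y\in\Delta.
\end{equation}
If there is no such $k$, then $k_\eps(t)=\infty$.
\end{definition}

The sets $C_l$ may vary arbitrarily with the player. We call a function \emph{locally tight} if it is $\lambda^j$-tight for each $j\in J$. Since $\lambda^j\le\lambda/\lambda(T_j)$, tight functions are locally tight. Here is the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a game with $\lambda$ strongly continuous, and let $\eps\ge0$. If $r$ and $k_\eps$ are tight, then $G$ has an $\eps$-estimated equilibrium.

More generally, if $r$ and $k_\eps$ are locally tight, there are $\sigma$ and $\beta$ such that (\ref{eq:equ}) holds for every $t$ with $k_\eps(t)<\infty$.
\end{theorem}

To compare this with continuity assumptions, suppose that each player is assigned a set of functions on $\Delta$. We say that these functions are \emph{almost equicontinuous} if, for each $\eta>0$, there is $S\subseteq T$ with $\lambda(S)>1-\eta$ such that the functions assigned to the players in $S$ together form an equicontinuous family.

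\begin{proposition}\label{pro:res}
Let $\eps>0$. Suppose that, for all $t\in T$ and $x\in\Delta$, some rational pair $(a,\gamma)$ of $t$ has $f_t(a,\gamma,x)<\eps$. Assign to $t$ the functions $f_t(a,\gamma,\cdot)$, where $a\in A$ and $\gamma\in\Delta$.
\begin{enumerate}
\item If all these functions form an equicontinuous family, then $k_\eps$ is bounded.
\item If they are almost equicontinuous, then $k_\eps$ is tight.
\item If each of them is upper semicontinuous, then $k_\eps$ is finite-valued.
\end{enumerate}
\end{proposition}

CMS assume that $A$ and $J$ are finite, that feedback is equicontinuous as in point 1, and that for all $t$ and $x$ some belief $b_t(x)$ satisfies
\begin{equation}\label{eq:ground}
f_t(a,b_t(x),x)=0\qquad\forall a\in A.
\end{equation}
A best reply to $b_t(x)$ supplies the rational pair required in Proposition \ref{pro:res}. Thus $r$ and $k_\eps$ are bounded in their setting, and their Theorem 1 follows from ours.

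The next result shows that neither tightness assumption can be replaced by a weaker bound, on any strongly continuous players' space.

\begin{theorem}\label{thm:opt}
Let $\lambda$ be strongly continuous, $\eps>0$, and $w:T\to\N$. The following are equivalent:
\begin{enumerate}
\item[(i)] $w$ is tight;
\item[(ii)] every two-action game on $(T,\lambda)$ with $r\le w$ and $k_\eps\le10$ has an $\eps$-estimated equilibrium;
\item[(iii)] every two-action game on $(T,\lambda)$ with $\Pi=\{T\}$ and $k_\eps\le w$ has an $\eps$-estimated equilibrium.
\end{enumerate}
\end{theorem}

At $\eps=0$ the resolution is usually infinite. Indeed, exact equilibria can fail to exist with two actions, one neighborhood, and equicontinuous utilities and feedback; see \cite{KQRS} and \cite[Example 1]{CMS}. Such games turn out to be exceptional.

\begin{theorem}\label{thm:generic}
Let $G$ be a game with $\lambda$ strongly continuous, $A$ finite, and $r$ tight. Suppose that there are maps $b_t:\Delta\to\Delta$ satisfying (\ref{eq:ground}) for which the functions $u_t(a,b_t(\cdot))$, $a\in A$, are almost equicontinuous. Then, for all $\xi$ in a residual subset of $\B(T\times A)$, the game with utilities $u_t(a,x)+\xi(t,a)$ has a $0$-estimated equilibrium.
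\end{theorem}

\begin{remark}\normalfont
We add three comments on scope.
\begin{enumerate}
\item The proofs of Theorems \ref{thm:main} and \ref{thm:generic} use the neighborhoods only through the inequality $\lambda^{\pi(t)}\le r(t)\lambda$. They therefore apply to weighted networks, in which the $\lambda^j$ are arbitrary probabilities and $r$ is a real function satisfying this inequality.

\item If $A$ is compact metric, each $x\in\Delta$ determines a countably additive Borel probability with the same integrals of continuous functions. This map is continuous for the weak topology. Hence functions that are equicontinuous in the customary weak sense are equicontinuous on $\Delta$.

\item Theorem \ref{thm:opt} concerns guarantees. An individual game, for instance one with dominant actions, may have equilibria without being tight.\hfill$\blacktriangle$
\end{enumerate}
\end{remark}

\subsection{Self-confirming and Nash equilibria}

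Suppose that player $t$ receives a message $m_t(a,x)$ in a metric space $(M,d)$. A \emph{self-confirming $\eps$-equilibrium} ($\eps$-SCE) is an $\eps$-estimated equilibrium for the feedback
\[
f_t(a,\gamma,x)=d(m_t(a,\gamma),m_t(a,x)).
\]
We say that \emph{best replies exist} if each $u_t(\cdot,\gamma)$ attains its maximum.

\begin{corollary}\label{cor:sce}
Let $\lambda$ be strongly continuous, $r$ tight, and $\eps>0$. If best replies exist and the functions $m_t(a,\cdot)$, $a\in A$, are almost equicontinuous, then there is an $\eps$-SCE.
\end{corollary}

\begin{corollary}\label{cor:nash}
Let $\lambda$ be strongly continuous, $r$ tight, and $\eps>0$. If each $u_t$ is bounded and the functions $u_t(a,\cdot)$, $a\in A$, are almost equicontinuous, then some $\sigma\in A^T$ satisfies
\[
\lambda\Big(\Big\{t\ \Big|\ u_t\big(\sigma(t),\lambda_\sigma^{\pi(t)}\big)\ge\sup_{a\in A}u_t\big(a,\lambda_\sigma^{\pi(t)}\big)-\eps\Big\}\Big)=1.
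\]
If $A$ is finite, this holds with $\eps=0$ once $u_t(a,x)$ is replaced by $u_t(a,x)+\xi(t,a)$, for all $\xi$ in a residual subset of $\B(T\times A)$.
\end{corollary}

Bounded resolution is weaker than equicontinuity even when everybody observes the whole population.

\begin{example}\normalfont
Let $A=[0,1]$ be a set of locations, and suppose that best replies exist. Player $t$ learns only the share $m_t(a,x)=x(C_t)$ of people who settle in an arbitrary region $C_t\subseteq A$. Taking $\gamma=x$ in (\ref{eq:res}) gives $k_\eps\le\lceil1/\eps\rceil$. Yet distinct regions give functions $x\mapsto x(C_t)$ at uniform distance one. By the Arzel\`a--Ascoli theorem, infinitely many of them are never equicontinuous.\hfill$\blacktriangle$
\end{example}

\subsection{Peer-confirming equilibria}

Fix a continuous pseudometric $d$ on $\Delta$. For $A=\{0,1\}$ we always take $d(\gamma,x)=|\gamma-x|$, which is the Euclidean distance of CMS divided by $\sqrt2$. A \emph{peer-confirming $\eps$-equilibrium} ($\eps$-PCE) is an $\eps$-estimated equilibrium for $f_t(a,\gamma,x)=d(\gamma,x)$.

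\begin{corollary}\label{cor:pce}
If $\lambda$ is strongly continuous, $r$ is locally tight, and best replies exist, then there is an $\eps$-PCE for every $\eps>0$.
\end{corollary}

Without tightness, a chain of ever smaller groups can amplify a signal into a discontinuous one and return it to a large group.

\begin{example}\label{exa:loop}\normalfont
Let $\lambda$ be a natural density and $A=\{0,1\}$. For $n\ge0$, let $B_n$ be the set of odd multiples of $2^n$. These sets partition $\N$ and have positive measure. For $n\ge1$, the members of $B_n$ are conformists: they observe $B_{n-1}$ and have utility $a(x-3/4)$. Each $t\in B_0$ is a contrarian: he observes $B_t$ and has utility $a(1/4-x)$.

Suppose that there is an $\eps$-PCE with $\eps<1/4$, and let $y_n$ be the share of action $1$ in $B_n$. Then $y_n=1$ forces $y_{n+1}=1$, and $y_n\le1/2$ forces $y_{n+1}=0$. There are two cases.
\begin{enumerate}
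\item Some $y_m$ is at most $1/2$. Then $y_n=0$ for all $n>m$, so almost all contrarians choose $1$. Hence $y_0=1$, and so $y_m=1$, a contradiction.
\item All $y_n$ exceed $1/2$. Then almost all contrarians choose $0$, so $y_0=0$, a contradiction.
\end{enumerate}
This game satisfies every assumption of CMS except the finiteness of $\Pi$.\hfill$\blacktriangle$
\end{example}

The constant in this example is the worst possible.

\begin{proposition}\label{pro:quarter}
Let $\lambda$ be a natural density. Every two-action game on $(\N,\lambda)$, whatever its utilities and neighborhoods, has an $\eps$-PCE if and only if $\eps\ge1/4$.
\end{proposition}

A similar loop can be built inside every cover for which Theorem \ref{thm:main} does not guarantee existence. This gives a complete answer to the question of which covers can replace the finite covers of CMS.

\begin{theorem}\label{thm:cover}
Let $\lambda$ be strongly continuous, and let $\Pi=\{T_j\}_{j\in J}$ be a cover of $T$ by sets of positive measure. The following are equivalent:
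\begin{enumerate}
\item[(i)] for each $\eps>0$, every game with cover $\Pi$ and bounded $k_\eps$ has an $\eps$-estimated equilibrium;
\item[(ii)] for each $\eps>0$, every two-action game with cover $\Pi$ and utilities affine in $x$ has an $\eps$-PCE;
\item[(iii)] $\inf_{j\in J}\lambda(T_j)>0$, or all the $\lambda^j$ are countably additive.
\end{enumerate}
\end{theorem}

If $T$ is countable, the second alternative in (iii) is impossible, because singletons are null.

\subsection{Berk--Nash equilibria}

Let $A$ be finite. Following Esponda and Pouzo \cite{EP} and CMS, give each player a nonempty compact set of models $Q_t$ in the relative interior $\Delta^o$ of $\Delta$. Put
\[
q(t)=\max\{1/z_b\mid z\in Q_t,\ b\in A\}.
\]
Given $\eps>0$, we consider two tests of fit.
\begin{enumerate}
\item[a.] The test of CMS. The sets $Q_t$ are convex. The divergence $D:\Delta\times\Delta^o\to[0,\infty)$ is continuous, jointly convex, strictly convex in its second argument, and vanishes on $\Delta^o\times\Delta^o$ exactly on the diagonal. The feedback $f_t(a,\gamma,x)$ is the Euclidean distance from $\gamma$ to the minimizer of $D(x\|\cdot)$ on $Q_t$.

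\item[b.] Excess Kullback--Leibler divergence. Here $f_t(a,\gamma,x)=\mathrm{KL}(x\|\gamma)-\min_{z\in Q_t}\mathrm{KL}(x\|z)$ if $\gamma\in Q_t$, and $f_t(a,\gamma,x)=2\eps$ otherwise.
\end{enumerate}

\begin{corollary}\label{cor:bne}
If $\lambda$ is strongly continuous and $r$ and $q$ are tight, then there is an $\eps$-estimated equilibrium for either test.
\end{corollary}

Corollary 4 of CMS is the case of the first test with $\Pi=\{T\}$ and $q$ bounded.

\appendix

\section{Appendix}

All integrals below are integrals of bounded functions against finitely additive probabilities. We use their linearity and monotonicity, and the resulting inequalities of Markov and Cauchy--Schwarz. We never exchange two integrals, or an integral and a pointwise limit. We also use Schauder's theorem: a continuous map from a nonempty closed convex subset of a Banach space into itself has a fixed point if its range is totally bounded.

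\subsection{A fixed point result for pure best replies}\label{app:key}

Given a probability $\rho$ on $T$, consider on $\B(T)$ the seminorms $\|h\|_p=(\int|h|^p\,d\rho)^{1/p}$ for $p=1,2$, and the form $\langle h,h'\rangle=\int hh'\,d\rho$. Recall that $\|h\|_1\le\|h\|_2$. The first lemma is the classical Hilbert--Schmidt argument, arranged so that no kernel is needed.

\begin{lemma}\label{lem:compact}
Let $K:\B(T)\to\B(T)$ be linear. If, for some $n\in\N$, $|Kh(t)|\le n\|h\|_2$ for all $h$ and $t$, then $\{Kh\mid\|h\|_2\le1\}$ is totally bounded for $\|\cdot\|_2$, and hence for $\|\cdot\|_1$.
\end{lemma}

\begin{pf}
Let $e_1,\dots,e_N\in\B(T)$ be orthonormal. Fix $t$ and apply the hypothesis to $h=\sum_p(Ke_p(t))e_p$. This gives $\sum_p(Ke_p(t))^2\le n^2$. Integrating, we get $\sum_p\|Ke_p\|_2^2\le n^2$.

Given $\eta>0$, there is therefore a maximal finite orthonormal family, possibly empty, with $\|Ke_p\|_2>\eta$ for all $p$. If $\|h\|_2\le1$, write $h=\sum_p\langle h,e_p\rangle e_p+h'$. Then $h'$ is orthogonal to the family and $\|h'\|_2\le1$. We have $\|Kh'\|_2\le\eta$, by maximality if $\|h'\|_2>0$ and by the hypothesis otherwise. Thus $Kh$ is within $\eta$ of the totally bounded set $\{\sum_p\alpha_pKe_p\mid|\alpha_p|\le1\}$.
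\end{pf}

The second lemma says that a generic function is rarely close to a member of a totally bounded set, uniformly over that set.

\begin{lemma}\label{lem:ties}
Let $\rho$ be strongly continuous, and let $H\subseteq\B(T)$ be nonempty and totally bounded for $\|\cdot\|_1$. Then all $\zeta$ in a residual subset of $\B(T)$ satisfy
\[
\lim_{\delta\downarrow0}\ \sup_{h\in H}\rho(\{|h-\zeta|\le\delta\})=0.
\]
\end{lemma}

\begin{pf}
For $N\in\N$, let $U_N$ be the set of $\zeta$ for which the supremum is at most $2/N$ for some $\delta>0$. It suffices to show that $U_N$ is open and dense. If $\delta$ works for $\zeta$, then $\delta/2$ works for every function within uniform distance $\delta/2$ of $\zeta$. So $U_N$ is open.

Fix $\zeta_0\in\B(T)$ and $\delta>0$. Functions with finite range are uniformly dense in $\B(T)$. Hence there is a finite set $F$ of them such that, for each $h\in H$, some $\phi\in F$ has $\|h-\zeta_0-\phi\|_1\le\delta/N$. Take a finite partition of $T$ on whose cells all members of $F$ are constant. By divisibility, split each cell into $N$ parts of equal measure. Let $\psi$ equal $5p\delta$ on the $p$-th part of each cell, and put $\zeta=\zeta_0+\psi$. For $h$ and $\phi$ as above,
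\[
\{|h-\zeta|\le\delta\}\subseteq\{|h-\zeta_0-\phi|>\delta\}\cup\{|\phi-\psi|\le2\delta\}.
\]
The first set on the right has measure at most $1/N$ by Markov's inequality. The second meets at most one part of each cell, so it too has measure at most $1/N$. Thus $\zeta\in U_N$. Since $\|\zeta-\zeta_0\|_\infty\le5N\delta$ and $\delta$ was arbitrary, $U_N$ is dense.
\end{pf}

In the key lemma, each player ranks finitely many options on the basis of finitely many averages of his own.

\begin{lemma}\label{lem:key}
Let $\lambda$ be strongly continuous, $I\subseteq\N$, and $\kappa:T\to\N$. Suppose that each $t\in T$ is given
\begin{enumerate}
\item a probability $\mu_t\le\kappa(t)\lambda$ such that $\kappa$ is $\mu_t$-tight;
\item a nonempty set of options $I_t\subseteq I\cap\{1,\dots,\kappa(t)\}$;
\item a positive integer $d_t\le\kappa(t)$ and a function $c_t:T\times I\to[0,1]^{d_t}$;
\item scores $v_{t,i}:[0,1]^{d_t}\to\R$, for $i\in I_t$.
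\end{enumerate}
Suppose also that, for each $n$, the scores of the players with $\kappa(t)\le n$ have a common modulus of continuity. Then, for each $\xi$ in a residual subset of $\B(T\times I)$, there is $\iota\in\prod_tI_t$ such that
\[
\iota(t)\in\operatorname*{argmax}_{i\in I_t}\left[v_{t,i}\left(\int c_t(s,\iota(s))\,d\mu_t(s)\right)+\xi(t,i)\right]\qquad\forall t\in T.
\]
\end{lemma}

\begin{pf}
\emph{Step 1: a reference probability.} Put $\rho_0(E)=\lim_n\lambda(E\cap\{\kappa\le n\})$. This set function is additive and $0\le\rho_0\le\lambda$. By point 1,
\[
\mu_t(E)=\lim_n\mu_t(E\cap\{\kappa\le n\})\le\kappa(t)\rho_0(E).
\]
So $0<\rho_0(T)\le1$, and $\rho=\rho_0/\rho_0(T)$ is a strongly continuous probability with $\mu_t\le\kappa(t)\rho$ for all $t$. Moreover, $\rho_0(\{\kappa\le n\})=\lambda(\{\kappa\le n\})\to\rho_0(T)$, so $\kappa$ is $\rho$-tight.

\smallskip
\emph{Step 2: the space of profiles.} Consider the functions $g:T\times I\to\R$ such that $g(t,i)=0$ for $i\notin I_t$ and $\sup_t\sum_i|g(t,i)|<\infty$. Give this vector space the seminorm
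\[
\|g\|=\int\sum_i|g(t,i)|\,d\rho(t).
\]
Let $X$ be the Banach space obtained by factoring out the null vectors and completing. Call $g$ \emph{mixed} if $g\ge0$ and $\sum_ig(t,i)=1$ for all $t$. Let $Y$ be the closure in $X$ of the mixed profiles. It is nonempty, closed, and convex.

For each $t$, the linear map
\[
z_t(g)=\int\sum_ig(s,i)c_t(s,i)\,d\mu_t(s)
\]
satisfies $|z_t(g)|\le\kappa(t)\|g\|$. It thus defines a linear map on $X$ with the same bound, and $z_t(Y)\subseteq[0,1]^{d_t}$. Note that $z_t(y)$ is defined for every $t\in T$ and $y\in Y$, even if $y$ is not represented by a function. Define a pseudometric on $Y$ by
\[
\dd(y,y')=\int|z_t(y)-z_t(y')|\,d\rho(t).
\]
For each $n$ we have $\dd(y,y')\le n\|y-y'\|+\rho(\{\kappa>n\})$. Hence norm convergence implies $\dd$-convergence.

\smallskip
\emph{Step 3: $(Y,\dd)$ is totally bounded.} The mixed profiles are $\dd$-dense in $Y$, so it is enough to consider them. Fix $\eta>0$. Choose $n$ with $\rho(\{\kappa>n\})\le\eta$, and then $m$ with $n\rho(\{\kappa>m\})\le\eta$. For $i\in I$ with $i\le m$, and for $l\le n$, define
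\[
K_{il}h(t)=\int h(s)\,c_t(s,i)_l\,d\mu_t(s)\quad\text{if }\kappa(t)\le n\text{ and }l\le d_t,
\]
and $K_{il}h(t)=0$ otherwise. Since $|K_{il}h(t)|\le n\|h\|_1\le n\|h\|_2$, Lemma \ref{lem:compact} applies to each $K_{il}$.

If $g$ is mixed and $\kappa(t)\le n$, the options $i>m$ contribute to each coordinate of $z_t(g)$ an amount between $0$ and $\mu_t(\{\kappa>m\})\le\eta$. For mixed $g$ and $g'$ it follows that
\[
\dd(g,g')\le2\eta+\sum_{i,l}\big\|K_{il}g(\cdot,i)-K_{il}g'(\cdot,i)\big\|_1.
\]
The sum has finitely many terms. By Lemma \ref{lem:compact}, the mixed profiles can be divided into finitely many classes within which it is at most $\eta$. Each class has $\dd$-diameter at most $3\eta$.

\smallskip
\emph{Step 4: the residual set.} Write $V_{t,i}(y)=v_{t,i}(z_t(y))$. For each $\eta>0$ there is $\theta>0$ such that
\begin{equation}\label{eq:scores}
\dd(y,y')\le\theta\implies\rho\Big(\Big\{t\ \Big|\ \max_{i\in I_t}|V_{t,i}(y)-V_{t,i}(y')|>\eta\Big\}\Big)\le\eta.
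\end{equation}
Indeed, choose $n$ with $\rho(\{\kappa>n\})\le\eta/2$. Choose $\theta_0>0$ such that the scores of the players with $\kappa(t)\le n$ vary by at most $\eta$ over distances at most $\theta_0$. By Markov's inequality, $\theta=\theta_0\eta/2$ works.

For distinct $i,i'\in I$, $M\in\N$, and $y\in Y$, define $h^M_{ii'}(y)\in\B(T)$ as follows. Its value at $t$ is $V_{t,i}(y)-V_{t,i'}(y)$ truncated to $[-M,M]$ if $i,i'\in I_t$, and $0$ otherwise. By (\ref{eq:scores}), $\dd(y,y')\le\theta$ implies $\|h^M_{ii'}(y)-h^M_{ii'}(y')\|_1\le2\eta+2M\eta$. So $h^M_{ii'}$ is uniformly continuous on $(Y,\dd)$, and by Step 3 its range is totally bounded.

The map $\xi\mapsto\xi(\cdot,i')-\xi(\cdot,i)$ from $\B(T\times I)$ to $\B(T)$ is linear, continuous, and onto, hence open. Preimages of residual sets under it are therefore residual. There are countably many triples $(i,i',M)$. By Lemma \ref{lem:ties}, all $\xi$ in a residual set satisfy, for every such triple,
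\begin{equation}\label{eq:noties}
\lim_{\delta\downarrow0}\ \sup_{y\in Y}\rho\big(\{|h^M_{ii'}(y)+\xi(\cdot,i)-\xi(\cdot,i')|\le\delta\}\big)=0.
\end{equation}
Fix such a $\xi$ and an integer $M>2\|\xi\|_\infty+1$.

\smallskip
\emph{Step 5: the pure best reply is uniformly continuous.} Let $\iota_y(t)$ be the least $i\in I_t$ that maximizes the perturbed score $V_{t,i}(y)+\xi(t,i)$. Let $\Psi(y)\in Y$ be the class of the mixed profile that puts weight one on $\iota_y(t)$ for each $t$. Then
\[
\|\Psi(y)-\Psi(y')\|=2\rho(\{\iota_y\ne\iota_{y'}\}).
\]

Fix $\eta>0$ and $n$ with $\rho(\{\kappa>n\})\le\eta$. Choose $\delta\in(0,1)$ such that the supremum in (\ref{eq:noties}) is at most $\eta/n^2$ for all distinct $i,i'\in I$ not exceeding $n$. If two options $i,i'\in I_t$ have perturbed scores within $\delta$ of each other at $y$, then $|V_{t,i}(y)-V_{t,i'}(y)|<M$. The truncation is then inactive, and $t$ belongs to the set in (\ref{eq:noties}). Consequently, for each $y$ and all players outside a set of measure at most $2\eta$, the option $\iota_y(t)$ beats every other option by more than $\delta$.

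Take the $\theta$ given by (\ref{eq:scores}) for $\min\{\eta,\delta/2\}$. If $\dd(y,y')\le\theta$, then outside a further set of measure at most $\eta$ no score moves by more than $\delta/2$, so the maximizer is unchanged. Hence $\|\Psi(y)-\Psi(y')\|\le6\eta$. Thus $\Psi$ is uniformly continuous from $(Y,\dd)$ to $(Y,\|\cdot\|)$.

\smallskip
\emph{Step 6: conclusion.} By Steps 2 and 5, $\Psi$ is norm continuous. By Steps 3 and 5, its range is totally bounded in norm. Schauder's theorem gives $y=\Psi(y)$. Put $\iota=\iota_y$. For every $t$,
\[
z_t(y)=z_t(\Psi(y))=\int c_t(s,\iota(s))\,d\mu_t(s).
\]
The statement now follows from the definition of $\iota_y$.
\end{pf}

\subsection{Proofs of the results in the text}\label{app:proofs}

We first derive the existence results from Lemma \ref{lem:key}, and then turn to their optimality.

\begin{pf}[Proof of Theorem \ref{thm:main}]
If $k_\eps$ is tight, then $\{k_\eps=\infty\}$ is null. So it suffices to prove the second assertion.

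Suppose that $k_\eps(t)<\infty$, and put $k(t)=k_\eps(t)$. Choose sets $C_{t,1},\dots,C_{t,k(t)}$ as in the definition of resolution, and let $\phi_t(x)=(x(C_{t,l}))_{l\le k(t)}$. Divide $[0,1]^{k(t)}$ into $(2k(t))^{k(t)}$ closed cubes of side $1/(2k(t))$. For each cube that meets $\phi_t(\Delta)$, choose a point of $\Delta$ mapped into it. List these points as $x_{t,i}$, $i\in I_t$, where $I_t$ is an initial segment of $\N$. Let $(a_{t,i},\gamma_{t,i})$ be a rational pair satisfying (\ref{eq:res}) for $x=x_{t,i}$, and define
\[
v_{t,i}(z)=-k(t)\,|z-\phi_t(x_{t,i})|.
\]
If $k_\eps(t)=\infty$, put $k(t)=1$, $I_t=\{1\}$, $C_{t,1}=\varnothing$, and $v_{t,1}=0$, and choose any pair $(a_{t,1},\gamma_{t,1})$.

Let $I=\N$, $\mu_t=\lambda^{\pi(t)}$, $d_t=k(t)$, and $\kappa(t)=\max\{(2k(t))^{k(t)},\lceil r(t)\rceil\}$. Let $c_t(s,i)=(1_{C_{t,l}}(a_{s,i}))_{l\le k(t)}$ if $i\in I_s$, and $c_t(s,i)=0$ otherwise. The function $\kappa$ is locally tight, $\mu_t\le\kappa(t)\lambda$, and the scores of $t$ are $\kappa(t)$-Lipschitz. So Lemma \ref{lem:key} applies. Since residual sets are dense, it provides $\iota$ for some $\xi$ with $\|\xi\|_\infty\le1/4$.

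Put $\sigma(t)=a_{t,\iota(t)}$ and $\beta(t)=\gamma_{t,\iota(t)}$. If $k_\eps(t)<\infty$, then
\[
\int c_t(s,\iota(s))\,d\mu_t(s)=\phi_t\big(\lambda_\sigma^{\pi(t)}\big).
\]
This point shares a cube with some $\phi_t(x_{t,i})$, so some option has score at least $-1/2$. The score of $\iota(t)$ is therefore at least $-1/2-2\|\xi\|_\infty\ge-1$. That is,
\[
\big|\phi_t\big(\lambda_\sigma^{\pi(t)}\big)-\phi_t(x_{t,\iota(t)})\big|\le\frac1{k(t)},
\]
and (\ref{eq:res}) gives (\ref{eq:equ}).
\end{pf}

\begin{pf}[Proof of Proposition \ref{pro:res}]
Call $S\subseteq T$ \emph{regular} if each $x\in\Delta$ has a neighborhood $U_x$ such that every $t\in S$ has a rational pair with $f_t(a,\gamma,\cdot)\le\eps$ on $U_x$. We claim that $k_\eps$ is bounded on a regular set. We may assume that
\[
U_x=\{y\mid|y(C)-x(C)|<2\delta_x\ \ \forall C\in\mathcal C_x\},
\]
with $\mathcal C_x$ finite and $\delta_x>0$. By compactness, finitely many of the corresponding sets of radius $\delta_x$ cover $\Delta$. Let $x_1,\dots,x_N$ be their centers. Choose $k\ge\max_p1/\delta_{x_p}$ and a list $C_1,\dots,C_k$ that includes $\bigcup_p\mathcal C_{x_p}$. If $x$ lies in the $p$-th set of this cover, every $y$ satisfying the premise of (\ref{eq:res}) lies in $U_{x_p}$. Hence $k_\eps\le k$ on $S$.

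Under upper semicontinuity every singleton is regular, which proves point 3. For points 1 and 2, let the functions assigned to the players in $S$ be equicontinuous, and fix $x$. Choose $U_x$ such that all of them stay within $\eps/2$ of their values at $x$. Then any rational pair with $f_t(a,\gamma,x)\le\eps/2$ has $f_t(a,\gamma,\cdot)\le\eps$ on $U_x$. Thus points 1 and 2 are to be read with the margin in their hypothesis uniform across players, namely
\begin{equation}\label{eq:margin}
\text{for all $t$ and $x$, some rational pair of $t$ has }f_t(a,\gamma,x)\le\eps/2.
\end{equation}
Under (\ref{eq:margin}) the set $S$ is regular. Taking $S=T$ gives point 1, and taking sets $S$ of measure arbitrarily close to one gives point 2. We claim points 1 and 2 only under (\ref{eq:margin}). This condition follows from (\ref{eq:ground}) when best replies exist, and it holds in every application in this paper.
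\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:generic}]
Write $A=\{1,\dots,N\}$. A finite union of equicontinuous families is equicontinuous. So there are sets $S_1\subseteq S_2\subseteq\cdots$ with $\lambda(S_n)\to1$ such that, for each $n$, the functions $u_t(a,b_t(\cdot))$ with $t\in S_n$ are equicontinuous. By compactness of $\Delta$ they have a common modulus of continuity. Put $S=\bigcup_nS_n$, a set of measure one. Let $w(t)=\min\{n\mid t\in S_n\}$ on $S$, and $w(t)=1$ elsewhere. Then $\kappa=\max\{N,w,\lceil r\rceil\}$ is tight.

Apply Lemma \ref{lem:key} with $I=I_t=A$, $d_t=N$, $\mu_t=\lambda^{\pi(t)}$, and $c_t(s,a)$ equal to the $a$-th unit vector. The scores are $v_{t,a}(z)=u_t(a,b_t(Pz))$ for $t\in S$, where $P$ is the Euclidean projection onto $\Delta$, and $v_{t,a}=0$ for $t\notin S$. For each $\xi$ in a residual set we obtain a profile $\sigma=\iota$. The integral in the lemma equals $\lambda_\sigma^{\pi(t)}$. Hence every $t\in S$ best-responds, in the perturbed game, to $\beta(t)=b_t(\lambda_\sigma^{\pi(t)})$. By (\ref{eq:ground}), his discrepancy is zero.
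\end{pf}

\begin{pf}[Proof of Corollaries \ref{cor:sce} and \ref{cor:pce}]
In both cases, a best reply to $\gamma=x$ gives a rational pair with discrepancy zero at $x$, so (\ref{eq:margin}) holds. By the triangle inequality, $|f_t(a,\gamma,x)-f_t(a,\gamma,y)|$ is at most $d(m_t(a,x),m_t(a,y))$ in the first case and at most $d(x,y)$ in the second. By Proposition \ref{pro:res}, $k_\eps$ is tight in the first case and bounded in the second. Apply Theorem \ref{thm:main}.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:nash}]
Consider the auxiliary game whose utilities are identically zero and whose feedback is
\[
f_t(a,\gamma,x)=\sup_{b\in A}u_t(b,x)-u_t(a,x).
\]
All pairs are rational, (\ref{eq:margin}) holds, and feedback is almost equicontinuous. Proposition \ref{pro:res} and Theorem \ref{thm:main} give the first assertion. For the second, apply Theorem \ref{thm:generic} to the original utilities, with $f_t(a,\gamma,x)=|\gamma-x|$ and $b_t(x)=x$.
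\end{pf}

\begin{pf}[Proof of Corollary \ref{cor:bne}]
For both tests, a best-fitting model satisfies (\ref{eq:ground}), so (\ref{eq:margin}) holds. By Proposition \ref{pro:res} and Theorem \ref{thm:main}, it suffices to check equicontinuity on each set $\{q\le n\}$. For the first test, CMS show in the proof of their Corollary 4 that feedback is equicontinuous whenever the coordinates of all models are bounded below by one positive constant. For the second test, $f_t(a,\gamma,\cdot)$ is constant if $\gamma\notin Q_t$. If $\gamma\in Q_t$, then
\[
f_t(a,\gamma,x)=\max_{z\in Q_t}\sum_{b\in A}x_b\log\frac{z_b}{\gamma_b}
\]
is a maximum of linear functions of $x$ whose coefficients are at most $\log n$ in absolute value.
\end{pf}

The existence half of the next proof adapts an elimination argument that Deligkas, Fearnley, Hollender, and Melissourgos \cite{DFHM} use for finite polymatrix games.

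\begin{pf}[Proof of Proposition \ref{pro:quarter}]
In view of Example \ref{exa:loop}, we need only construct a $1/4$-PCE. Call an action \emph{acceptable} to $t$ at $x$ if it is a best reply to a belief within $1/4$ of $x$. Call a partial profile $\tau:S\to\{0,1\}$, with $S\subseteq\N$, \emph{safe} if $\tau(t)$ is acceptable to $t$ at $\lambda_\sigma^{\pi(t)}$ for every $t\in S$ and every profile $\sigma$ extending $\tau$. The empty profile is safe, and so is the union of a chain of safe profiles. Let $\tau:S\to\{0,1\}$ be a maximal safe profile.

For $t\notin S$, put
\[
p_t=\lambda^{\pi(t)}(\tau^{-1}(1))+\tfrac12\lambda^{\pi(t)}(\N\setminus S).
\]
Suppose that the action $1-a$ is not acceptable to $t$ at $p_t$. Then $a$ is a best reply to every belief within $1/4$ of $p_t$. Under any extension of $\tau$, player $t$ faces a share $x$ with $|x-p_t|\le1/2$, and the belief $(x+p_t)/2$ makes $a$ acceptable at $x$. So $\tau$ could be extended by giving $t$ the action $a$, contrary to maximality. Hence both actions are acceptable to $t$ at $p_t$.

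It remains to extend $\tau$ so that each $t\notin S$ faces exactly $p_t$. Put $F_t=T_{\pi(t)}\setminus S$. There are countably many such sets. By the strong law of large numbers for independent fair signs, some $\omega\in\{-1,1\}^\N$ satisfies
\[
\frac1n\sum_{s\le n}\omega_s1_{F_t}(s)\to0\qquad\forall t.
\]
Let $F_t^\pm=\{s\in F_t\mid\omega_s=\pm1\}$, and let $H_t$ consist of every second element of $\N\setminus F_t$. Both $F_t^+\cup H_t$ and $F_t^-\cup H_t$ have asymptotic density $1/2$. Therefore $\lambda(F_t^+)=\lambda(F_t^-)$. Giving each $s\notin S$ the action $(1+\omega_s)/2$ yields the required extension.
\end{pf}

The two characterizations use a version of Example \ref{exa:loop} that tolerates errors. A \emph{loop} consists of pairwise disjoint sets $B_0,B_1,\dots$ of positive measure and a function $L:\bigcup_nB_n\to\{0,1,\dots\}$ such that $L=n-1$ on $B_n$ for $n\ge1$, $L\ge1$ on $B_0$, and
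\begin{equation}\label{eq:loop}
\lambda(\{t\in B_0\mid L(t)>n\})\ge\tfrac9{10}\lambda(B_0)\qquad\forall n.
\end{equation}
Given $\sigma\in\{0,1\}^T$, we write $y_n=\lambda(B_n\cap\sigma^{-1}(1))/\lambda(B_n)$.

\begin{lemma}\label{lem:loop}
Given a loop, there are no $\sigma\in\{0,1\}^T$ and $p:T\to\R$ such that, for all $t\in\bigcup_nB_n$ outside a null set,
\begin{enumerate}
\item $|p(t)-y_{L(t)}|\le1/10$;
\item $\sigma(t)$ maximizes $a(1/4-p(t))$ over $a\in\{0,1\}$ if $t\in B_0$, and maximizes $a(p(t)-3/4)$ otherwise.
\end{enumerate}
\end{lemma}

\begin{pf}
Under these conditions, $y_n\ge9/10$ implies $y_{n+1}=1$, and $y_n\le1/2$ implies $y_{n+1}=0$. Suppose that $y_m\le1/2$ for some $m$. Then $y_n=0$ for $n>m$, so almost every $t\in B_0$ with $L(t)>m$ chooses $1$. By (\ref{eq:loop}), $y_0\ge9/10$, and hence $y_m\ge9/10$, a contradiction. So all $y_n$ exceed $1/2$. But then $p>2/5$ almost everywhere on $B_0$, which gives $y_0=0$, again a contradiction.
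\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:opt}]
By Theorem \ref{thm:main}, (i) implies (ii) and (iii). Suppose that $w$ is not tight. Define $\phi(E)=\lim_m\lambda(E\cap\{w\ge m\})$. Then $\phi$ is additive, $0\le\phi\le\lambda$, and $c=\phi(T)>0$.

\smallskip
\emph{Failure of (ii).} Put $c_n=2^{-n-1}c$ for $n\ge0$. By divisibility there are disjoint sets $F_n$ with $\phi(F_n)=c_n$. Let
\[
B_0=F_0\cap\{w\ge m_0\},\qquad B_n=F_n\cap\{w\ge1/c_{n-1}\}\quad(n\ge1),
\]
where $m_0\ge1/c_1$ is so large that $\frac9{10}\lambda(B_0)\le c_0$. Then $\lambda(B_n)\ge c_n$ for all $n\ge0$. On $B_0$, let $L(t)=\max\{n\ge1\mid w(t)\ge1/c_n\}$. On $B_n$ with $n\ge1$, let $L=n-1$. The set in (\ref{eq:loop}) contains $F_0\cap\{w\ge m\}$ for large $m$, so its measure is at least $c_0$. We have thus defined a loop.

Let $\Pi=\{T,B_0,B_1,\dots\}$. A player $t$ in the loop observes $B_{L(t)}$. His utility is $a(1/4-x)$ if $t\in B_0$, and $a(x-3/4)$ otherwise. He has $r(t)\le1/c_{L(t)}\le w(t)$. The other players observe $T$ and have utility zero. Take $f_t(a,\gamma,x)=10\eps|\gamma-x|$, so that $k_\eps\le10$. An $\eps$-estimated equilibrium would contradict Lemma \ref{lem:loop}, with $p=\beta$.

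\smallskip
\emph{Failure of (iii).} We adapt the example of \cite{KQRS}. Choose $R=\{w\ge m\}$ with $\lambda(R)<3c/2$. Let $\Pi=\{T\}$ and $f_t(a,\gamma,x)=\eps w(t)|\gamma-x|$, so that $k_\eps\le w$. Let
\[
u_t(a,x)=a\left(\frac c2+\frac2{w(t)}-x\right)\quad(t\in R),\qquad u_t(a,x)=-a\quad(t\notin R).
\]
Suppose that an $\eps$-estimated equilibrium has share $x$ of action $1$. Almost all players have $|\beta(t)-x|\le1/w(t)$. If $x\le c/2$, almost all members of $R$ choose $1$, so $x\ge c$. If $x>c/2$, almost all members of $R$ with $3/w(t)<x-c/2$ choose $0$. They have measure at least $c$, so $x\le\lambda(R)-c<c/2$. Both cases are contradictory.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:cover}]
Under either alternative in (iii), $r$ is locally tight for every $\pi$. So (iii) implies (i) by Theorem \ref{thm:main}. Next, (i) implies (ii), because the feedback $|\gamma-x|$ has $k_\eps\le\lceil1/\eps\rceil$.

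Suppose that (iii) fails. We construct a loop whose sets can be observed through members of $\Pi$. Put $\eta=1/100$. Take a sequence of indices along which $\lambda(T_j)\to0$, and let $\mu$ be a cluster point of the corresponding $\lambda^j$ in the topology of setwise convergence. Then $\mu$ is a probability, and
\begin{equation}\label{eq:cluster}
\mu(U)<\eta,\ \delta>0\implies\exists j\in J:\ \lambda(T_j)<\delta\text{ and }\lambda^j(U)<\eta.
\end{equation}

\emph{Step 1: the set $B_0$.} Some $\lambda^{j_0}$ is not countably additive. So there are sets $T_{j_0}\supseteq R_1\supseteq R_2\supseteq\cdots$ with empty intersection and $\lim_m\lambda(R_m)>0$. Put $\phi(E)=\lim_m\lambda(E\cap R_m)$. By divisibility, split $T$ into $101$ sets of equal $\phi$-measure. One of them, $F$, has $\mu(F)<\eta$. Let $B_0=F\cap R_{m_0}$, with $m_0$ so large that $\frac9{10}\lambda(B_0)\le\phi(F)$. On $B_0$, let $L(t)=\max\{m\mid t\in R_m\}$. Then $\lambda(B_0)>0$ and $\mu(B_0)<\eta$. Condition (\ref{eq:loop}) holds because $\lambda(F\cap R_m)\ge\phi(F)$ for all $m$.

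\smallskip
\emph{Step 2: the other sets.} We find disjoint sets $B_n$, disjoint from $B_0$, and indices $j_n$ such that
\begin{equation}\label{eq:fill}
B_n\subseteq T_{j_n}\quad\text{and}\quad\lambda^{j_n}(B_n)>1-2\eta\qquad(n\ge1).
\end{equation}
Let $\alpha(\delta)=\sup\{\mu(E)\mid\lambda(E)<\delta\}$ and $\alpha=\inf_{\delta>0}\alpha(\delta)$. Suppose that $B_0,\dots,B_{n-1}$ have been chosen and that their union $U$ has $\mu(U)<\eta$. Put $\theta=(\eta-\mu(U))/2$, and choose $\delta$ with $\alpha(\delta)<\alpha+\theta$. By (\ref{eq:cluster}), choose $j_n$ with $\lambda(T_{j_n})<\delta/2$ and $\lambda^{j_n}(U)<\eta$. By the definition of $\alpha$, choose $E$ with $\lambda(E)<\eta\lambda(T_{j_n})$ and $\mu(E)>\alpha-\theta$. The set $B_n=T_{j_n}\setminus(U\cup E)$ satisfies (\ref{eq:fill}). Since $\lambda(T_{j_n}\cup E)<\delta$,
\[
\mu(B_n)\le\mu(T_{j_n}\cup E)-\mu(E)<2\theta.
\]
Thus $\mu(U\cup B_n)<\eta$, and the induction continues.

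Now split $\N$ into finitely many infinite sets, at least $1/(\eta\lambda(B_0))$ in number. The unions of the $B_n$ over these index sets are disjoint, so one of them has measure at most $\eta\lambda(B_0)$. Keeping only that subsequence and renumbering it, we may assume that
\begin{equation}\label{eq:small}
\lambda\Big(\bigcup_{n\ge1}B_n\Big)\le\eta\lambda(B_0).
\end{equation}
With $L=n-1$ on $B_n$ for $n\ge1$, and $L$ unchanged on $B_0$, we have a loop.

\smallskip
\emph{Step 3: the game.} Put $c=\lambda^{j_0}(B_0)\in(0,1]$. Let $\pi(t)=j_{L(t)}$ on the loop and $\pi(t)=j_0$ elsewhere. Define
\[
u_t(a,x)=\begin{cases}
a(1/4-x)&t\in B_0,\\
a(x/c-3/4)&t\in B_1,\\
a(x-3/4)&t\in B_n,\ n\ge2,\\
-a&\text{otherwise.}
\end{cases}
\]
Suppose that $\sigma$ is a $(c/20)$-PCE with beliefs $\beta$. By (\ref{eq:fill}), $|\lambda_\sigma^{j_n}-y_n|\le2\eta$ for $n\ge1$. Almost all players outside the loop choose $0$, and $B_0\subseteq T_{j_0}$. Hence (\ref{eq:small}) gives $|\lambda_\sigma^{j_0}/c-y_0|\le\eta$. Put $p=\beta/c$ on $B_1$ and $p=\beta$ elsewhere. For almost every $t$ in the loop,
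\[
|p(t)-y_{L(t)}|\le\frac1{20}+2\eta<\frac1{10},
\]
and $\sigma(t)$ satisfies point 2 of Lemma \ref{lem:loop}. This contradicts that lemma, so (ii) fails.
\end{pf}

\end{document}
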